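\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qstn}[thm]{Open questions}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\VC}{\mathcal{V}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\supp}{\underline}
\newcommand{\sm}{\setminus}
\newcommand{\lc}{{\sqcap}}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Axioms for Infinite Oriented Matroids and the Excluded Minor for the Farkas Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
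\maketitle

\begin{abstract}
Can the axiom systems for oriented matroids be reconciled on infinite sets, and what makes their plain translations disagree? We show that they can. Versions of the circuit, vector, convex closure, painting, Farkas and orthogonality axioms, supplemented by extremality conditions that are vacuous on finite sets, all define the same class. This class is closed under duality and minors. It contains all finitary and cofinitary oriented matroids as well as the FP-oriented matroids of Bowler, Hochst\"attler and Kaspar. For finitary oriented matroids we answer the second question with a single excluded minor: circuits and cocircuits satisfy the Farkas Lemma in all reoriented minors if and only if no minor is an infinite line.
\end{abstract}

\section{Introduction}
Bruhn, Diestel, Kriesell, Pendavingh and Wollan \cite{BDKPW} gave cryptomorphic axiom systems for infinite matroids with duality. Bowler, Hochst\"attler and Kaspar \cite{BHK} asked for a corresponding theory of oriented matroids and found two obstacles. Signed circuit elimination survives neither contraction nor dualization. Moreover, orthogonality of circuits and cocircuits does not imply the Farkas Lemma, which says that each element lies in a positive circuit or in a positive cocircuit. This left two classes. The \emph{orthogonally oriented} matroids include all vector configurations over ordered fields, but lack the Farkas Lemma. The \emph{FP-oriented} matroids satisfy it by definition, but exclude even some configurations in the plane. In this paper we prove two results about this situation.

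The first is that a cryptomorphic theory exists (Theorem~\ref{thm:crypto}). Six axiom systems define one class of structures, which we simply call oriented matroids. This class has duality and minors, and each member has an underlying orthogonally oriented matroid (Theorem~\ref{thm:minors}). Every finitary, cofinitary or FP-oriented example arises from exactly one member (Propositions~\ref{prop:finitary} and~\ref{prop:FP}). This is consistent with the counterexamples in \cite{BHK} because we give up the requirement that the objects in the circuit axioms have incomparable supports. These objects are the vectors that are minimal \emph{subject to containing a given element}. On a finite set they are the signed circuits, but in general there are more.

The second result, whose proof takes up most of the paper, says exactly when a finitary oriented matroid needs no such additional objects. It is FP-oriented if and only if it has no infinite line $U_{2,\NN}$ as a minor (Theorem~\ref{thm:main}). That an infinite line can violate the Farkas Lemma was observed by Kaspar, see \cite[Section~5]{BJ} and \cite{BHK}. In the positive direction, the lemma was known for finitary regular matroids, that is, for those oriented matroids with no $U_{2,4}$-minor. This is a result of Bowler and Jo\'o \cite[Lemma~5.2]{BJ}, based on work of Bowler and Carmesin. Its proof uses integer flows. Our theorem needs neither a representation nor a bound on the lengths of finite lines. It also shows that, for finitary matroids, being FP-oriented does not depend on the orientation.

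The finite parts of our axioms are classical \cite{BK,BLSWZ,FL}. B\"uchi and Fenton \cite{BF} studied the convex closure axioms of Folkman and Lawrence on infinite sets under a finitarity assumption, which is not self-dual. The use of maximal convex sets as half-spaces goes back to them. Our minimality axiom is modelled on axiom (O3) of Bowler and Carmesin \cite{BC}. The proof of the second result uses Tutte's Linking Theorem and the projection argument behind Kung's bound on the size of matroids without long lines \cite{Kung}.

Section~\ref{sec:prelim} collects notation and known facts, and Section~\ref{sec:axioms} treats the axioms. Section~\ref{sec:virtual} gives a criterion for an unoriented finitary matroid to have an infinite line minor. In Section~\ref{sec:excluded} we show that every failure of the Farkas Lemma produces a minor satisfying this criterion. Section~\ref{sec:overview} compares the resulting classes.

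\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and Terminology}
We follow \cite{Oxley} and \cite{BLSWZ} for finite matroids and oriented matroids. We omit the braces around singletons, and \emph{almost all} means all but finitely many.

For a set $E$ let $\pm E=E\times\{+,-\}$, with the sign-changing involution $x\mapsto -x$. We write $e^+=(e,+)$ and $E^+=E\times\{+\}$. A \emph{signed subset} is a set $X\subseteq\pm E$ with $X\cap -X=\emptyset$. Its projection to $E$ is its \emph{support} $\supp X$, and it is \emph{positive} if $\emptyset\ne X\subseteq E^+$. Thus conformity of signed subsets is just inclusion. We write $X\perp Y$ if $X\cap Y$ and $X\cap -Y$ are both empty or both non-empty. The \emph{composition} of a well-ordered family of signed subsets gives each element the first sign it receives in the family. For two terms it is written $X\circ Y$, and for the empty family it is $\emptyset$.

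Let $\SC$ be a set of signed subsets. It is \emph{symmetric} if it is closed under $X\mapsto -X$. Let $\SC^\perp$ consist of the signed subsets orthogonal to all members of $\SC$. This set is closed under composition \cite[Proposition~3.13]{BHK}. Let $\widehat\SC$ consist of the signed subsets that are unions of members of $\SC$; such unions are compositions. A member of $\SC$ is \emph{$x$-minimal} if it is inclusion-minimal among the members containing $x$. For disjoint $F,G\subseteq E$ put
\[
 \SC/F\sm G=\{X\sm\pm F \mid X\in\SC,\ X\cap\pm G=\emptyset\}.
\]
The \emph{minors} of a pair $(\SC,\TC)$ are the pairs $(\SC/F\sm G,\ \TC/G\sm F)$ on $E\sm(F\cup G)$. A pair has the \emph{Farkas property} if each $e^+$ lies in a positive member of $\SC$ or in a positive member of $\TC$, and never both.

An \emph{orthogonally oriented matroid} $(M,\CC,\CC^*)$ is a matroid $M$ with two opposite signings of each circuit and of each cocircuit, such that $C\perp U$ for all signed circuits $C\in\CC$ and signed cocircuits $U\in\CC^*$. For finite $M$ this is the usual notion. In general $\CC$ determines $\CC^*$, and restricting the signs orients every minor of $M$ orthogonally \cite[Section~3.2]{BHK}. The triple is \emph{FP-oriented} if the signed circuits and cocircuits of every reorientation of every minor have the Farkas property \cite[Sections~5.1 and~5.3]{BHK}.

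\subsection{Infinite Matroids}
Matroids are those of \cite{BDKPW}. By \cite[Section~4]{BDKPW}, a closure operator with the exchange property is the closure operator of a matroid if and only if its independent sets satisfy the following axiom.
\begin{itemize}
\item[(IM)] Every independent subset of any $X\subseteq E$ extends to a maximal independent subset of $X$.
\end{itemize}
For $e\notin R$, the dual closure of $R$ contains $e$ if and only if $e\notin\cl(E\sm(R\cup e))$. Any two elements of a circuit form its intersection with some cocircuit \cite[Lemma~2.11]{BHK}. A matroid is \emph{finitary} if its circuits are finite, and \emph{cofinitary} if its cocircuits are.

\subsection{Connectivity in Finitary Matroids}
Let $M$ be finitary, with rank function $r$. A \emph{point} is a parallel class of non-loops, and a \emph{pair} is an independent set of size two. A set is \emph{simple} if its subsets of size at most two are independent. A statement holds \emph{modulo} a finite set $I$ if it holds for the rank function $X\mapsto r(X\cup I)-r(I)$.

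Let $\lc(X,Y)$ be the supremum of $r(X_0)+r(Y_0)-r(X_0\cup Y_0)$ over all finite $X_0\subseteq X$ and $Y_0\subseteq Y$. This expression is non-decreasing in $X_0$ and $Y_0$. The sets $X$ and $Y$ are \emph{skew} if $\lc(X,Y)=0$. Put $\lambda_M(X)=\lc(X,E\sm X)$. The following facts hold in finite matroids and pass to finitary ones by taking suprema over finite restrictions.
\begin{itemize}
\item[(K1)] $\lambda_M$ is symmetric and submodular, and $\lambda_N(X\cap E(N))\le\lambda_M(X)$ for every minor $N$.
\item[(K2)] $\lambda_M(X)=\lambda_{M/Z}(X)+\lc(X,Z)$ for every finite $Z$ disjoint from $X$.
\item[(K3)] Removing elements of $\cl(E\sm X)$ from $X$ does not increase $\lambda_M(X)$.
\item[(K4)] For finite independent $S$, the function $(B,T)\mapsto\lambda_{M/T}(B)$ is submodular on the pairs with $B\subseteq E\sm S$ and $T\subseteq S$.
\end{itemize}
For (K4), note that in the finite case this function is $r(B\cup T)-|T|+r(E\sm B)-r(E)$.

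If $M$ is connected and $S\ne\emptyset$, then an \emph{$S$-branch} is a maximal set $B\subseteq E\sm S$ with $\lambda(B)\le1$. The $S$-branches partition $E\sm S$. Indeed, the bound $\lambda\le1$ holds for singletons and is preserved by directed unions. By submodularity and connectedness it is also preserved by the union of two intersecting subsets of $E\sm S$.

We use Tutte's Linking Theorem \cite[Section~8.5]{Oxley} in the following form. \emph{Let $\ell$ be a pair in a finite matroid and let $Y$ be disjoint from $\ell$. If $\lambda(B)\ge2$ whenever $Y\subseteq B\subseteq E\sm\ell$, then there is a set $J$ skew to $\ell$ with $\ell\subseteq\cl(Y\cup J)$.}

\section{Six Axiom Systems}\label{sec:axioms}
\subsection{The Axioms}
Let $\SC$ be a set of signed subsets of $E$. For $x\in\pm E$, call $A\subseteq\pm E$ \textbf{$x$-acyclic} if no $X\in\SC$ satisfies $x\in X\subseteq A\cup x$. We say that $\SC$ satisfies (IM) if that axiom holds for the sets that include no non-empty support of a member of $\SC$. We also consider the following conditions, the first of which is ordinary strong elimination.
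\begin{itemize}
\item[(E)] For $X,X'\in\SC$, $y\in X\cap-X'$ and $x\in X\sm-X'$ there is an $X''\in\SC$ with $x\in X''\subseteq(X\cup X')\sm\{y,-y\}$.
\item[(Min)] For $F\subseteq E$ and $x\in X\in\SC/F$, the set $X$ includes an $x$-minimal member of $\SC/F$.
\item[(Max)] For $G\subseteq E$ and $x\in\pm G$, every $x$-acyclic subset of $\pm G$ extends to a maximal $x$-acyclic subset of $\pm G$.
\end{itemize}
The last two conditions and (IM) are vacuous for finite $E$. Each of these three holds for $\SC$ if and only if it holds for $\widehat\SC$.

\begin{defn}
Let $\SC$ be symmetric and satisfy (E), (Min), (Max) and (IM). Then $\SC$ satisfies
\begin{enumerate}
\item the \textbf{circuit axioms} if no member of $\SC$ is a (possibly empty) union of other members;
\item the \textbf{vector axioms} if $\SC$ is closed under composition.
\end{enumerate}
\end{defn}

\begin{defn}\label{defn:two}
Let $\SC$ and $\TC$ be symmetric, closed under composition and satisfy (Min), and let $\SC$ satisfy (IM). Then $(\SC,\TC)$ satisfies the \textbf{painting axioms}, the \textbf{Farkas axioms} or the \textbf{orthogonality axioms} if it satisfies (4P), (F) or (O), respectively.
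\begin{itemize}
\item[(4P)] For all $A\subseteq\pm E$ and $x\in A\sm-A$, exactly one of the following holds:
(a) some $X\in\SC$ has $x\in X\subseteq A$; (b) some $Y\in\TC$ has $x\in Y$ and $A\cap-Y=\emptyset$.
\item[(F)] Every reorientation of every minor has the Farkas property.
\item[(O)] Every minor $(\SC',\TC')$ satisfies $\SC'=\TC'^\perp$ and $\TC'=\SC'^\perp$.
\end{itemize}
\end{defn}

Condition (4P) is the usual 4-painting property. The colour of an element records which of its two signed copies lie in $A$.

\begin{defn}
A closure operator $h$ on $\pm E$ satisfies the \textbf{convex closure axioms} if the following hold.
\begin{itemize}
\item[(H1)] $h(-A)=-h(A)$.
\item[(H2)] If $x\in h(A\cup-x)$, then $x\in h(A)$.
\item[(H3)] If $x\in h(A\cup z)\sm h(A)$, then $-z\in h((A\sm-z)\cup-x)$.
\item[(H4)] If $F\subseteq E$ and $x\in h(A\cup\pm F)$, then there is a minimal $A'\subseteq A$ with $x\in h(A'\cup\pm F)$.
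\item[(H5)] If $G\subseteq E$ and $x\in\pm G$, then every $A\subseteq\pm G$ with $x\notin h(A)$ extends to a maximal such set.
\item[(H6)] (IM) holds for the sets $I$ such that no $x\in\pm I$ lies in $h(\pm I\sm\{x,-x\})$.
\end{itemize}
\end{defn}

\subsection{Equivalence of the Axioms}
All proofs pass through (4P). The arguments for the first lemma follow \cite[Section~5.2]{BHK}.

\begin{lem}\label{lem:4P}
Let $\SC$ and $\TC$ be symmetric and satisfy (4P). Then $\widehat\SC=\TC^\perp$ and $\widehat\TC=\SC^\perp$, and $\SC$ satisfies (E).
\end{lem}
\begin{proof}
Replacing $A$ by $\pm E\sm-A$ shows that (4P) is symmetric in $\SC$ and $\TC$. If $X\in\SC$ and $Y\in\TC$ are not orthogonal, then we may assume that $X\cap-Y=\emptyset$ and that there is an $x\in X\cap Y$. Both alternatives then hold for $A=X$. Hence $\widehat\SC\subseteq\TC^\perp$. If $x\in X\in\TC^\perp$, then (b) fails for $A=X$, so (a) holds. Hence $\TC^\perp\subseteq\widehat\SC$.

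For (E), apply (4P) to $A=(X\cup X')\sm\{y,-y\}$ and $x$. If $Y$ satisfied (b), then $Y\perp X$ would force $-y\in Y$, and $Y\perp X'$ would then force $y\in Y$. So (a) holds.
\end{proof}

\begin{lem}\label{lem:maxmin}
If $(\SC,\TC)$ satisfies (4P), then (Max) for $\SC$ is equivalent to (Min) for $\TC$.
\end{lem}
\begin{proof}
Fix $G\subseteq E$ and $x\in\pm G$. For $x\in Y\in\TC/(E\sm G)$ put $A_Y=\pm G\sm-(Y\sm x)$. By (4P) applied to $(A\cup x)\sm-x$, a set $A\subseteq\pm G$ is $x$-acyclic if and only if it lies in some $A_Y$. Moreover, $A_Y\subseteq A_{Y'}$ if and only if $Y'\subseteq Y$.
\end{proof}

\begin{lem}\label{lem:elim}
If $\SC$ is symmetric and satisfies (E) and (Max), then $(\SC,\SC^\perp)$ satisfies (4P).
\end{lem}
\begin{proof}
Orthogonality prevents (a) and (b) from holding together. If (a) fails, then $A$ extends to a maximal $x$-acyclic set $A'$, and $A'$ contains $x$ and $-x$. For each $z\notin A'$ choose $X_z\in\SC$ with $\{x,z\}\subseteq X_z\subseteq A'\cup z$. If neither $z$ nor $-z$ were in $A'$, then eliminating $z$ between $X_z$ and $X_{-z}$ would give a member of $\SC$ inside $A'$ that contains $x$. So $Y=x\cup(\pm E\sm-A')$ is a signed subset, and $A\cap-Y=\emptyset$.

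Suppose that $X\in\SC$ is not orthogonal to $Y$, say $X\cap-Y=\emptyset\ne X\cap Y$. Then $X\subseteq A'\sm-x$, so $x\notin X$ by acyclicity. Thus $-z\in X$ for some $z\notin A'$. Eliminating $z$ between $X_z$ and $X$ while keeping $x$ again contradicts acyclicity. Hence $Y\in\SC^\perp$.
\end{proof}

Define $h_\SC(A)=A\cup\{x\mid A\text{ is not $(-x)$-acyclic}\}$. For symmetric $\SC$, conditions (H4), (H5) and (H6) for $h_\SC$ are equivalent to (Min), (Max) and (IM) for $\SC$, respectively. For (H4), the case $x\in A\cup\pm F$ is trivial. In the other case, $x\in h_\SC(A'\cup\pm F)$ says that $-x\in X\subseteq A'\cup-x$ for some $X\in\SC/F$. For (H5), note that adding $x$ to a set does not affect whether it is $(-x)$-acyclic. For (H6), the two notions of independence coincide.

\begin{lem}\label{lem:hull}
Let $h$ satisfy the convex closure axioms. Let $\VC$ consist of the signed subsets $X$ with $-X\subseteq h(X)$, and $\WC$ of the signed subsets $Y$ for which $\pm E\sm-Y$ is $h$-closed. Then $(\VC,\WC)$ satisfies (4P), and $h=h_\VC$.
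\end{lem}
\begin{proof}
Let $x\in A\sm-A$. Clearly (a) implies $-x\in h(A)$, and (b) implies $-x\notin h(A)$. We prove both converses.

If $-x\in h(A)$, choose a minimal $A'\subseteq A$ with $-x\in h(A')$. For $z\in A'$, axiom (H3) gives $-z\in h((A'\sm-z)\cup x)$. If also $-z\in A'$, it follows that $-x\in h((A'\sm-z)\cup x)$, which by (H2) contradicts minimality. So $A'\cup x$ is a signed subset. It lies in $\VC$ and satisfies (a).

If $-x\notin h(A)$, choose a maximal $A'\supseteq A$ with $-x\notin h(A')$. Then $A'$ is closed. For $z\notin A'$, axiom (H3) gives $-z\in h(A'\cup x)=A'$. So $\pm E\sm-A'$ is a signed subset. It lies in $\WC$ and satisfies (b).

Finally let $A$ be arbitrary and $x\notin A$. By (H2) and the above, $x\in h(A)$ if and only if (a) holds for $A\cup-x$ and $-x$. This says that $x\in h_\VC(A)$.
\end{proof}

\begin{thm}\label{thm:crypto}
The six axiom systems are cryptomorphic. The painting, Farkas and orthogonality axioms define the same pairs $(\VC,\WC)$, and the following maps on these pairs are bijections.
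\begin{enumerate}
\item $(\VC,\WC)\mapsto\VC$, onto the sets satisfying the vector axioms.
\item $(\VC,\WC)\mapsto\QC=\{X\in\VC\mid X\text{ is $x$-minimal for some }x\}$, onto the sets satisfying the circuit axioms.
\item $(\VC,\WC)\mapsto h_\VC$, onto the operators satisfying the convex closure axioms.
\end{enumerate}
Moreover, $\WC=\VC^\perp$ and $\VC=\widehat\QC=\{X\text{ signed}\mid -X\subseteq h_\VC(X)\}$.
\end{thm}
\begin{proof}
Given $A\subseteq\pm E$, contract the elements with both signs in $A$, delete those with no sign in $A$, and reorient the others so that $A$ is positive on them. The Farkas property of the result is precisely (4P) for $A$. So (4P) and (F) are equivalent. Condition (F) and closure under composition pass to minors, so Lemma~\ref{lem:4P} shows that (F) implies (O).

Assume (O), and let $(\VC',\WC')$ be a reoriented minor on a set $G$. The union $P$ of the positive members of $\WC'$ lies in $\WC'$. If some $Y\in\WC'$ were not orthogonal to $G^+\sm P$, then $P\circ Y$ or $P\circ-Y$ would be positive and larger than $P$. Hence $G^+\sm P\in\VC'$. Together with orthogonality this gives (F).

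Let $(\VC,\WC)$ satisfy the painting axioms. The formulas in the last line of the theorem follow from Lemma~\ref{lem:4P}, from (Min) and from $\VC=\widehat\VC$, respectively. So the three maps are injective. By Lemmas~\ref{lem:4P} and~\ref{lem:maxmin}, $\VC$ satisfies the vector axioms. Since $\VC=\widehat\QC$, it follows that $\QC$ satisfies the circuit axioms.

By (4P), $h_\VC(A)$ is the intersection of the sets $\pm E\sm Y$ with $Y\in\WC$ that include $A$. So $h_\VC$ is a closure operator. Axioms (H1) and (H2) are immediate, and (H4)--(H6) were discussed above. Axiom (H3) is trivial if $x=z$. Otherwise its hypothesis gives an $X\in\VC$ with $\{-x,z\}\subseteq X\subseteq A\cup\{-x,z\}$, and this $X$ also witnesses its conclusion.

It remains to prove surjectivity. If $\SC$ satisfies the vector or circuit axioms, then $(\widehat\SC,\SC^\perp)$ satisfies the painting axioms by Lemmas~\ref{lem:4P}--\ref{lem:elim}. In the first case $\widehat\SC=\SC$. In the second case, $\SC$ consists exactly of those members of $\widehat\SC$ that are $x$-minimal for some $x$. Finally, the sets $\VC$ and $\WC$ in Lemma~\ref{lem:hull} are symmetric and satisfy $\VC=\widehat\VC$ and $\WC=\widehat\WC$. By Lemmas~\ref{lem:4P} and~\ref{lem:maxmin} and (H4)--(H6), they satisfy the painting axioms.
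\end{proof}

\begin{defn}
A pair $(\VC,\WC)$ as in Theorem~\ref{thm:crypto} is an \textbf{oriented matroid}. The members of $\VC$, $\WC$ and $\QC$ are its \textbf{vectors}, \textbf{covectors} and \textbf{quasi-circuits}.
\end{defn}

\subsection{Duality, Minors and Examples}
\begin{thm}\label{thm:minors}
Let $(\VC,\WC)$ be an oriented matroid. Its vectors and covectors of minimal non-empty support are the signed circuits and cocircuits of an orthogonally oriented matroid $(M,\CC,\CC^*)$. The pair $(\WC,\VC)$ and the minors of $(\VC,\WC)$ are oriented matroids, whose underlying matroids are $M^*$ and the corresponding minors of $M$.
\end{thm}
\begin{proof}
Define a closure operator on $E$ by $\pm\cl(F)=h_\VC(\pm F)$. An element $e\notin F$ lies in $\cl(F)$ exactly when $e\in\supp X\subseteq F\cup e$ for some $X\in\VC$. So the exchange property holds, and by (IM) we obtain a matroid $M$. Its circuits are the minimal non-empty supports of vectors. By (4P), the operator defined in the same way from $\WC$ is the closure of $M^*$. The one defined from $\VC/F\sm G$ is the closure of $M/F\sm G$. Hence these sets satisfy (IM). The other Farkas axioms are self-dual and pass to minors.

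If two vectors supported on the same circuit were neither equal nor opposite, they would agree at some $e$ and disagree at some $f$. They could not both be orthogonal to a covector whose support meets this circuit in $\{e,f\}$. So each circuit has exactly two signings, and dually so does each cocircuit.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $T$ be an $x$-minimal vector of an oriented matroid. If $X$ is a vector such that $x\in X$, $\supp X\subseteq\supp T$ and $X\cap-T$ is finite, then $X=T$.
\end{lem}
\begin{proof}
Take a counterexample $X$ with $|X\cap-T|$ least. Since $T$ is $x$-minimal, there is a $y\in X\cap-T$. Eliminating $y$ between $X$ and $T$ while keeping $x$ gives a smaller counterexample.
\end{proof}

\begin{prop}\label{prop:finitary}
Let $\CC$ be a circuit signature of a finitary matroid that orients each finite restriction. Then exactly one oriented matroid has $\CC$ as its set of signed circuits, and its quasi-circuits are the members of $\CC$. In particular, every finitary or cofinitary orthogonally oriented matroid underlies exactly one oriented matroid.
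\end{prop}
\begin{proof}
The set $\CC$ satisfies (E) by \cite[Theorem~3.2.5]{BLSWZ}. Since its members are finite, (Min) is trivial and (Max) follows from Zorn's Lemma. So $\CC$ satisfies the circuit axioms. Conversely, let $T$ be an $x$-minimal vector of any oriented matroid with signed circuits $\CC$. Then some $C\in\CC$ has $x\in C$ and $\supp C\subseteq\supp T$, and $C=T$ by Lemma~\ref{lem:rigid}.
\end{proof}

From now on we may therefore speak of \emph{finitary oriented matroids} without ambiguity.

\begin{prop}\label{prop:FP}
Every FP-oriented matroid $(M,\CC,\CC^*)$ underlies exactly one oriented matroid, namely $(\widehat\CC,\widehat{\CC^*})$.
\end{prop}
\begin{proof}
The pair $(\CC,\CC^*)$ satisfies (4P) by \cite[Lemma~5.9]{BHK}. So Lemma~\ref{lem:4P} gives $\widehat\CC=(\CC^*)^\perp$ and $\widehat{\CC^*}=\CC^\perp$. This proves uniqueness and closure under composition. By duality it remains to check (Min) for $\CC$. Let $x\in X\in\CC/F$, and reorient so that $X$ is positive. By orthogonality, $(M/F)|\supp X$ has no positive cocircuit, so it has a positive circuit containing $x$. This circuit is an $x$-minimal member of $\CC/F$, because all non-empty members of $\CC/F$ have dependent support in $M/F$.
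\end{proof}

\section{Virtual Lines}\label{sec:virtual}
In this section no orientations occur, and \emph{$M$ is a countable finitary matroid with no infinite line minor}. We study infinite sets whose finite subsets can each be made collinear by a contraction. The difficulty is that these contractions need not be compatible with each other.

\subsection{Virtual Lines and Ears}
\begin{defn}
An infinite set $Q\subseteq E$ is a \textbf{virtual line} if each of its finite subsets is simple and of rank at most two modulo some finite set. A finite set $S$ \textbf{carries} an infinite set $Q$ if each finite $Q_0\subseteq Q$ is simple and spanned by $S$ modulo some finite set that is skew to $S$.
\end{defn}

A set carried by a pair is a virtual line, and a virtual line is carried by any two of its elements. Any four elements of a virtual line $Q$ form a $U_{2,4}$-minor. So $Q$ lies in one component of $M$, and
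\begin{equation}\label{eq:side}
\text{if }\lambda(B)\le1,\text{ then }|Q\cap B|\le1\text{ or }|Q\sm B|\le1.
\end{equation}

\begin{lem}\label{lem:carry}
\begin{enumerate}
\item If $S$ carries $Q$ and a finite set $S'$ spans $S$, then $S'$ carries $Q$.
\item If an independent set $S$ carries $Q$, then some pair $\ell\subseteq S$ carries an infinite subset of $Q$ in $M/(S\sm\ell)$. In particular, $Q$ includes a virtual line.
\item Every set of finite rank meets only finitely many points.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $I$ is suitable for $Q_0$ and $S$, then a basis of $I$ modulo $S'$ is suitable for $Q_0$ and $S'$.

(2) Write $Q=\{q_1,q_2,\dots\}$, and let $I_n$ be suitable for $\{q_1,\dots,q_n\}$. For $i<j\le n$, augment $\{q_i,q_j\}$ from $S$ modulo $I_n$. This gives a pair $\ell_n(i,j)\subseteq S$ such that $\{q_i,q_j\}$ is independent modulo $I_n\cup(S\sm\ell_n(i,j))$. Let $\ell(i,j)$ be the limit of $\ell_n(i,j)$ along a fixed free ultrafilter on $\NN$. By Ramsey's Theorem, $\ell(i,j)$ has a constant value $\ell$ on an infinite set of indices. The corresponding subset of $Q$ is as required.

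(3) Otherwise the argument for (2), with all $I_n$ empty, gives an infinite line minor.
\end{proof}

\begin{defn}
An \textbf{ear} on a pair $\ell$ is a set $D\subseteq E\sm\ell$ such that $D\cup\ell$ is a circuit and $D$ spans no non-loop of $\cl(\ell)$.
\end{defn}

\begin{lem}\label{lem:ear}
Let $I$ be finite and skew to a pair $\ell$. Suppose that, modulo $I$, the element $q$ is a non-loop spanned by $\ell$ and is parallel to no element of $\cl_M(\ell)$. Then $I\cup q$ includes an ear on $\ell$.
\end{lem}
\begin{proof}
Take a circuit $C$ with $q\in C\subseteq I\cup\ell\cup q$. By the assumptions on $q$, it includes $\ell$, and $I\cup q$ spans no non-loop of $\cl_M(\ell)$. So $C\sm\ell$ is an ear.
\end{proof}

\begin{lem}\label{lem:terminal}
Every non-empty family $\ZC$ of finite sets skew to a pair $\ell$ has a \textbf{terminal} member, that is, a member $Z$ such that $Z\cup(D\sm y)\notin\ZC$ for every ear $D$ on $\ell$ in $M/Z$ and every $y\in D$.
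\end{lem}
\begin{proof}
In passing from $M/Z$ to $M/(Z\cup(D\sm y))$, the points spanned by $\ell$ remain distinct, and $y$ becomes a further such point. If no member were terminal, we could do this infinitely often. The union of the contracted sets would still be skew to $\ell$, and contracting it would leave infinitely many points spanned by $\ell$.
\end{proof}

\begin{lem}\label{lem:persist}
For every virtual line $Q$ and every $g\in E$, some infinite subset of $Q$ is a virtual line of $M/g$.
\end{lem}
\begin{proof}
Suppose not. Then $g$ is not a loop. By Lemma~\ref{lem:carry}(1), some independent set $S$ containing $g$ carries $Q$. The pair $\ell$ given by Lemma~\ref{lem:carry}(2) must contain $g$, since otherwise $g$ would be among the contracted elements. Let $\ZC$ consist of the finite sets $Z$ skew to $\ell$ such that $\ell$ carries an infinite subset of $Q$ in $M/Z$. It contains $S\sm\ell$, so it has a terminal member $Z$.

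By Lemmas~\ref{lem:carry}(3) and~\ref{lem:ear}, there is an ear $D$ on $\ell$ in $M/Z$. In $M/Z$ the set $D\cup g$ is independent and spans $\ell$, so it carries an infinite subset of $Q$. Apply Lemma~\ref{lem:carry}(2) to it. The resulting pair again contains $g$, say it is $\{g,y\}$. Since $\ell$ spans $\{g,y\}$ modulo $Z\cup(D\sm y)$, this last set lies in $\ZC$, a contradiction.
\end{proof}

\begin{defn}
A \textbf{stable line} is a virtual line $Q$ such that, for every finite $Z$, some cofinite subset of $Q$ is a virtual line of $M/Z$.
\end{defn}

\begin{cor}\label{cor:stable}
Every virtual line includes a stable line.
\end{cor}
\begin{proof}
List the finite subsets of $E$ as $Z_1,Z_2,\dots$. Repeated use of Lemma~\ref{lem:persist} gives subsets $Q_1\supseteq Q_2\supseteq\cdots$ such that $Q_n$ is a virtual line of $M/Z_n$. Choose distinct elements $q_n\in Q_n$.
\end{proof}

\subsection{Linking Stable Lines to Pairs}
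\begin{defn}
Let $Z$ and $S$ be disjoint finite sets. A stable line $Q$ is \textbf{linked to $S$ in $M/Z$} if $Q\cap B$ is finite for every $B\subseteq E\sm(Z\cup S)$ with $\lambda_{M/Z}(B)\le1$.
\end{defn}

By \eqref{eq:side}, a set $B$ violating this condition contains almost all of $Q$. By (K3), if $Q$ is linked to $S$ in $M/Z$, then it is linked to every finite set spanning $S$ in $M/Z$.

\begin{lem}\label{lem:exchange}
Let $Q$ be linked to an independent set $S$ of $M/Z$, and let $x\in S$. Suppose that almost all of $Q$ lies in the component of $x$ in $M/(Z\cup(S\sm x))$. Then there is a pair $\ell$ with $x\in\ell\subseteq S$ such that $Q$ is linked to $\ell$ in $M/(Z\cup(S\sm\ell))$.
\end{lem}
\begin{proof}
Linkedness forces $|S|\ge2$. Write $f(B,T)=\lambda_{M/(Z\cup T)}(B)$. If the lemma fails, then for each $y\in S\sm x$ there is a set $B_y\subseteq E\sm(Z\cup S)$ that contains almost all of $Q$ and has $f(B_y,S\sm\{x,y\})\le1$. For non-empty $R\subseteq S\sm x$ put $B_R=\bigcap_{y\in R}B_y$. We claim that $f(B_R,S\sm(R\cup x))\le1$. If this holds for $R$ and $y\in S\sm(R\cup x)$, then (K4) gives
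\[
 f\bigl(B_{R\cup y},S\sm(R\cup\{x,y\})\bigr)\le 2-f(B_R\cup B_y,S\sm x).
\]
The subtracted term is positive, because $B_R\cup B_y$ meets the component of $x$ but does not contain $x$. The claim follows by induction. For $R=S\sm x$ it contradicts linkedness.
\end{proof}

\begin{cor}\label{cor:progress}
Let $Q$ be linked to a pair $\ell$ in $M/Z$, let $x\in\ell$, and let $D$ be an ear on $\ell$ in $M/Z$. If almost all of $Q$ lies in the component of $x$ in $M/(Z\cup D)$, then $Q$ is linked to $\ell$ in $M/(Z\cup(D\sm y))$ for some $y\in D$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:exchange} to $S=D\cup x$, which spans $\ell$ in $M/Z$. The resulting pair $\{x,y\}$ is spanned by $\ell$ modulo $Z\cup(D\sm y)$.
\end{proof}

\begin{lem}\label{lem:link}
If $Q$ is linked to a pair $\ell$ in $M/Z$, then there are an ear $D$ on $\ell$ in $M/Z$ and a cocircuit of $M/(Z\cup D)$ that includes $\ell$ and meets $Q$.
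\end{lem}
\begin{proof}
Put $N=M/Z$. After discarding finitely many elements, $Q$ is a virtual line of $N$ disjoint from $\ell$. Fix a set $P$ of three elements of $Q$. By \eqref{eq:side} and linkedness, $\lambda_N(B)\ge2$ for every $B$ that avoids $\ell$ and contains two elements of $P$. Each such inequality has a finite witness. By compactness of $2^{E(N)}$, there is a finite $S\supseteq\ell\cup P$ such that the same statement holds in $N|S$.

Let $k$ be the number of points spanned by $\ell$ in $N$, and put $m=k+2$. Choose a finite $Q_0$ with $P\subseteq Q_0\subseteq Q$ and $|Q_0|\ge m^{|S|}$. Choose a finite $I$ such that $Q_0$ is simple and of rank two in $N/I$. Let $I'$ be a basis of $I$ modulo $S$ in $N$, and put
\[
 N'=(N/I')|(S\cup Q_0\cup(I\sm I')).
\]
Then $S$ spans $N'$, we have $N'|S=N|S$, and $N'$ has a line on $Q_0$ as a minor. Let $s$ be least such that some flat $G$ of $N'$ of rank $s$ contains at least $m^s$ elements of $Q_0$. Put $Q_1=G\cap Q_0$. Since $Q_0$ is simple, $s\ge2$.

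If $B\supseteq Q_1$ and $\lambda_{N'}(B)\le1$, then $B$ misses at most one element of $Q_0$. So $B$ meets $\ell$ by the choice of $S$. Tutte's Linking Theorem therefore gives a set $J$ such that $\ell$ is independent and spanned by $Q_1$ modulo $J$ in $N'$. Enlarge $J$ so that $\ell$ is a basis of $N'/J$. For $q\in Q_1$, the flat $\cl_{N'}(J\cup q)\cap G$ is properly contained in $G$, so it contains fewer than $m^{s-1}$ elements of $Q_1$. Hence $Q_1$ meets at least $m$ points of $N'/J$.

We can thus choose $q,q'\in Q_1$ that are independent modulo $I'\cup J$ in $N$ and are not parallel there to any element of $\cl_N(\ell)$. By Lemma~\ref{lem:ear}, the set $H=I'\cup J\cup q'$ includes an ear $D$. Modulo $H$, the element $q$ and the two elements of $\ell$ are parallel non-loops. So some cocircuit of $N$ avoids $H$ and contains all three.
\end{proof}

A \textbf{neighbourhood} of a stable line $Q$ is a set $K$ that contains almost all of $Q$ and has $\lambda_M(K)<\infty$. Neighbourhoods are closed under finite intersections and under removing finitely many elements. For finite $Z$, the component of $M/Z$ containing almost all of $Q$ is a neighbourhood by (K2). The next lemma says that stable lines behave like undominated ends of a graph.

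\begin{lem}\label{lem:skew}
For every stable line $Q$ and every finite set $X$, some neighbourhood of $Q$ is skew to $X$.
\end{lem}
\begin{proof}
Let $X$ be a minimal counterexample, choose $x\in X$, and put $Z_0=X\sm x$. Some neighbourhood $K_0$ is skew to $Z_0$. For any neighbourhood $K$, the set $K\cap K_0$ is skew to $Z_0$ but not to $X$. Hence $x\in\cl(K\cup Z_0)\sm\cl(Z_0)$. Applying this to components gives the following.
\begin{itemize}
\item[$(*)$] If $Z\supseteq Z_0$ is finite and $x\notin\cl(Z)$, then almost all of $Q$ lies in the component of $x$ in $M/Z$.
\end{itemize}
By \eqref{eq:side}, $Q$ is linked in $M/Z_0$ to some pair of its own elements, and so to some independent set containing $x$. By $(*)$ and Lemma~\ref{lem:exchange}, there are a pair $\ell\ni x$ and a finite $Z\supseteq Z_0$ skew to $\ell$ such that $Q$ is linked to $\ell$ in $M/Z$. Choose $Z$ terminal in the family of all such sets for this $\ell$. Lemma~\ref{lem:link} provides an ear $D$, and $x\notin\cl(Z\cup D)$. Now $(*)$ and Corollary~\ref{cor:progress} contradict terminality.
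\end{proof}

\subsection{A Criterion for an Infinite Line}
\begin{thm}\label{thm:criterion}
A non-empty simple countable finitary matroid $M$ with no infinite line minor cannot satisfy both of the following conditions.
\begin{itemize}
\item[(R1)] Every set $X$ with $\lambda(X)<r(X)$ includes a virtual line.
\item[(R2)] There is a finite set $S_0$ such that every $B\subseteq E\sm S_0$ with $\lambda(B)\le1$ is finite.
\end{itemize}
\end{thm}
\begin{proof}
Suppose that both hold. By (R1) for $X=E$ and Corollary~\ref{cor:stable}, there is a stable line. It is linked to any pair $\ell$ of its elements. Fix such a pair and an $x\in\ell$. Let $Z$ be terminal in the family of finite sets $Z$ skew to $\ell$ for which \emph{some} stable line is linked to $\ell$ in $M/Z$. Put $N=M/Z$, and let $Q$ be a stable line linked to $\ell$ in $N$.

\medskip\noindent\emph{Claim 1. There is a neighbourhood $L\subseteq E(N)$ of $Q$ such that every stable line in $L$ is linked to $\ell$ in $N$.}

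The component $N_0$ of $N$ containing almost all of $Q$ includes $\ell$, since otherwise $\lambda_N(E(N_0)\sm\ell)\le1$. By Lemma~\ref{lem:skew}, there is a neighbourhood $K\subseteq E(N_0)\sm(\ell\cup S_0)$ of $Q$ that is skew to $Z$. Choose a finite $S\subseteq E(N)\sm K$ with $\lc_N(K,S)=\lambda_N(K)$. Obtain $L$ from $K$ by removing the finitely many $\ell$-branches of $N_0$ that meet $S$. Each branch contains only finitely many elements of $Q$, so $L$ is a neighbourhood of $Q$.

If a stable line in $L$ is not linked to $\ell$ in $N$, then infinitely many of its elements lie in one $\ell$-branch $B$. This branch avoids $S$, so $\lambda_N(K\cup B)\ge\lambda_N(K)$. Submodularity gives $\lambda_N(K\cap B)\le1$. Since $K$ is skew to $Z$, (K2) gives $\lambda_M(K\cap B)\le1$. This contradicts (R2) and proves the claim.

\medskip\noindent\emph{Claim 2. There is a finite $X\subseteq L$ such that $X'\sm X\subseteq\cl_M(L\sm X')$ for every finite $X'$ with $X\subseteq X'\subseteq L$.}

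For finite $X\subseteq L$, let $\rho(X)$ be the rank of $X$ in $M/(L\sm X)$. By (R1), $X$ is spanned by $E\sm X$. So $\rho(X)=\lambda_{M/(L\sm X)}(X)\le\lambda_M(L)$. Choose $X$ with $\rho(X)$ largest. For $X'\supseteq X$, the rank of $X'\sm X$ in $M/(L\sm X')$ is $\rho(X')-\rho(X)\le0$. This proves the claim.

\medskip
Apply Lemma~\ref{lem:link} to the stable line $(Q\cap L)\sm X$. We obtain an ear $D$ and a cocircuit $Y$ of $M/(Z\cup D)$ that contains $x$ and some $q\in L\sm X$. Let $A$ be the component of $x$ in $M/(Z\cup D)$, so that $Y\subseteq A$. By Claim~1, Corollary~\ref{cor:progress} and the terminality of $Z$, the set $A\cap L$ includes no stable line, and hence no virtual line. As $\lambda_M(A\cap L)$ is finite, (R1) shows that $A\cap L$ has finite rank. By Lemma~\ref{lem:carry}(3), it is finite.

Claim~2 with $X'=X\cup(A\cap L)$ now gives $q\in\cl_M(L\sm X')$. But $Y$ is a cocircuit of $M$ that contains $q$ and avoids $L\sm X'$, a contradiction.
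\end{proof}

\section{The Excluded Minor for the Farkas Property}\label{sec:excluded}
From here on we use the same letter for a finitary oriented matroid and its underlying matroid.

\subsection{Traps}
\begin{defn}
A \textbf{trap} is a finitary oriented matroid of rank at least two, together with an element $e$, such that $E^+$ is an $e^+$-minimal covector.
\end{defn}

By Proposition~\ref{prop:finitary} and (4P) for the sets $E^+\cup\pm f$, the condition on $E^+$ is equivalent to the following two conditions.
\begin{itemize}
\item[(T1)] There is no positive circuit.
\item[(T2)] For each $f\ne e$ there is a signed circuit $C_f$ that contains $e^+$ and has $f$ as its only negative element.
\end{itemize}
In particular, a trap is connected and loopless, and its parallel elements are positively parallel. If we keep one element of each point, including $e$, then we again obtain a trap. To see (T2), replace the elements of $C_f$ by their representatives.

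\begin{lem}\label{lem:trap}
A finitary oriented matroid that is not FP-oriented has a reoriented minor that is a countable trap.
\end{lem}
\begin{proof}
In some reoriented minor, an element $e$ lies in no positive circuit and in no positive cocircuit. By Proposition~\ref{prop:finitary}, (4P) and (Min), there is a positive $e^+$-minimal covector $T$. Contract the elements outside $\supp T$. Then $T$ remains an $e^+$-minimal covector. Its support is a union of cocircuits but is not a cocircuit, so the rank is at least two. We have found a trap. Choose an element $a$ with $\{e,a\}$ independent, and restrict to a countable set that contains $e$ and $a$ and includes $\supp{C_f}$ for each of its elements $f\neq e$.
\end{proof}

\begin{lem}\label{lem:cocircuit}
Every cocircuit of a trap meets infinitely many points.
\end{lem}
\begin{proof}
We may assume that the trap is simple. Suppose that $U$ is a finite signed cocircuit, with its sign chosen so that $e$ is not negative. The dual of Lemma~\ref{lem:rigid} gives $U\circ E^+=E^+$, so $U$ is positive. If $e\notin\supp U$, then the same argument would show that $-U$ is positive. So $e^+\in U$, and $U=E^+$ by minimality. But then the rank is one.
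\end{proof}

\subsection{Limits of Contractions}
Let $M$ be a countable trap, and let $F_1\subseteq F_2\subseteq\cdots$ be finite sets with union $E$ and $e\in F_1$. By the finite Farkas Lemma, $M|F_n$ has a positive cocircuit $Y_n$ containing $e^+$. Put $H_n=F_n\sm\supp{Y_n}$. Since $Y_n\perp C_f$ as soon as $\supp{C_f}\subseteq F_n$, each element lies in only finitely many of the $H_n$.

Choose any sets $I_n\subseteq H_n$, and put $N_n=(M|F_n)/I_n$. For finite $X\subseteq E$, the oriented matroid $N_n|X$ is defined for almost all $n$ and takes finitely many values. So it has a limit along a fixed free ultrafilter. These limits are compatible under restriction. By Proposition~\ref{prop:finitary} they are the finite restrictions of a finitary oriented matroid $N$ on $E$, which we call the \textbf{limit} of the $N_n$. Every finite restriction of $N$ is a minor of $M$.

\begin{lem}\label{lem:limit}
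If the limit $N$ has rank at least two, then it is a trap.
\end{lem}
\begin{proof}
The signed subset $Y_n$ is a cocircuit of $N_n$, and it is eventually positive on any given finite set. This gives (T1). For almost all $n$, the signed subset $C_f$ is a vector of $N_n$, and hence it is a vector of $N|\supp{C_f}$. It therefore includes a signed circuit of $N$ containing $e^+$. By (T1), $f$ is negative in this circuit. This gives (T2).
\end{proof}

\begin{lem}\label{lem:R1}
Every countable trap $M$ with no infinite line minor satisfies (R1).
\end{lem}
\begin{proof}
Let $\lambda_M(X)=k<r(X)$. Choose a finite independent set $S\ni e$ with $|S|\ge2$ that spans $k+1$ independent elements of $X$. We may assume $S\subseteq F_1$. Since $H_n\cup e$ spans $F_n$, there is an $I_n\subseteq H_n\sm S$ such that $S\cup I_n$ is a basis of $F_n$. The limit $N$ has basis $S$, so it is a trap.

We have $r_N(X)\ge k+1$ because $I_n$ is skew to $S$, and $\lambda_N(X)\le k$ by (K1). Hence $E\sm X$ does not span $N$, and $X$ includes a cocircuit of $N$. By Lemma~\ref{lem:cocircuit}, some infinite $Q\subseteq X$ is simple in $N$. The sets $I_n$ show that $S$ carries $Q$ in $M$. Now apply Lemma~\ref{lem:carry}(2).
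\end{proof}

A trap need not satisfy (R2), but a second limit removes the offending 2-separations.

\begin{lem}\label{lem:R2}
For every countable trap $M$ there is a simple trap whose underlying matroid is a minor of $M$ and satisfies (R2).
\end{lem}
\begin{proof}
Fix a pair $\{e,a\}$. Call $\{e\}$, $\{a\}$ and the $\{e,a\}$-branches \emph{blocks}. For a finite set $\BC$ of blocks put
\[
 \nu(\BC)=\lim_{n\to\infty}\Bigl(\sum_{B\in\BC}r(B\cap F_n)-r\bigl(F_n\cap\textstyle\bigcup\BC\bigr)\Bigr).
\]
The sequence is non-decreasing and at most $|\BC|$. Its limit is the nullity of a union of bases of the blocks in $\BC$.

Each block $B$ has $\lambda(B)=1$, so it has a basis $J_B\cup b_B$ in which $J_B$ is a basis of $M/(E\sm B)$. In particular, $J_B$ is skew to $E\sm B$. Obtain $M'$ from $M$ by contracting all the $J_B$ and restricting to the elements $b_B$. Then $\{b_B\mid B\in\BC\}$ has nullity $\nu(\BC)$ in $M'$. For disjoint finite sets $\BC_1,\BC_2$ of blocks we have
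\[
 \lc_M\bigl(\textstyle\bigcup\BC_1,\bigcup\BC_2\bigr)=\nu(\BC_1\cup\BC_2)-\nu(\BC_1)-\nu(\BC_2),
\]
and the same formula holds for the corresponding subsets of $M'$. By the maximality of branches, every subset of $E(M')\sm\{e,a\}$ with $\lambda_{M'}\le1$ therefore has at most one element. Delete from $M'$ the other elements parallel to $e$ or $a$. The resulting minor $M''$ is simple and satisfies (R2) with $S_0=\{e,a\}$.

It remains to orient $M''$ as a trap. Let $B$ be a branch meeting $\supp{Y_n}$, and put $B_n=B\cap F_n$ and $A_n=F_n\sm B$. Both sets meet $\supp{Y_n}$, so
\[
 r(F_n)-1=r(H_n)\le r(H_n\cap A_n)+r(H_n\cap B)\le r(A_n)+r(B_n)-2\le r(F_n)-1.
\]
Thus $H_n\cap B$ is a hyperplane of $M|B_n$, and $r(A_n)+r(H_n\cap B)=r(F_n)$. As $A_n\cup H_n$ spans $F_n$, the set $H_n\cap B$ is skew to $A_n$.

Let $I_n$ be the union of these sets $H_n\cap B$, and let $N$ be the limit. Each branch lies in one point of $N$. For large $n$, the rank of $\{b_B\mid B\in\BC\}$ in $N_n$ is
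\[
 r\bigl(F_n\cap\textstyle\bigcup\BC\bigr)-\displaystyle\sum_{B\in\BC}\bigl(r(B\cap F_n)-1\bigr)=|\BC|-\nu(\BC).
\]
So $N|E(M')$ has underlying matroid $M'$. Hence $N$ is a trap by Lemma~\ref{lem:limit}, and $M''$ underlies its simplification.
\end{proof}

\subsection{The Characterization and Its Consequences}
The following lemma extends Kaspar's example to all orientations.

\begin{lem}\label{lem:line}
No orientation of an infinite line is FP-oriented.
\end{lem}
\begin{proof}
Reorient so that some cocircuit is positive, and restrict to a countably infinite subset of it, which we identify with $\NN$. No circuit is now positive. So each triple has a \emph{middle} element, whose sign in the circuit differs from the other two signs. If $m$ is the middle of $\{m,i,j\}$, then the cocircuit avoiding $m$ has opposite signs at $i$ and $j$. Hence no element of a four-element set is the middle of all three of its triples in that set.

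By Ramsey's Theorem, we may restrict to an infinite set on which the middle always has the same position in the order of $\NN$. By the previous observation it is the second position. The least element $e$ then lies in no positive cocircuit, because the cocircuit avoiding $f>e$ has opposite signs at $e$ and at every $g>f$.
\end{proof}

\begin{thm}\label{thm:main}
A finitary orthogonally oriented matroid is FP-oriented if and only if its underlying matroid has no $U_{2,\NN}$-minor. Dually, a cofinitary one is FP-oriented if and only if its underlying matroid has no $U_{2,\NN}^*$-minor.
\end{thm}
\begin{proof}
Being FP-oriented passes to minors, so necessity follows from Lemma~\ref{lem:line}. Suppose that $M$ is finitary, has no infinite line minor and is not FP-oriented. By Lemmas~\ref{lem:trap} and~\ref{lem:R2}, some simple countable minor of $M$ underlies a trap and satisfies (R2). It satisfies (R1) by Lemma~\ref{lem:R1}. This contradicts Theorem~\ref{thm:criterion}.
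\end{proof}

\begin{cor}
If one orientation of a finitary matroid $M$ is FP-oriented, then all are. This is the case whenever $M$ is orientable and has no $U_{2,k}$-minor for some $k\in\NN$, and in particular whenever it is orientable and representable over a finite field. \qed
\end{cor}

The case $k=4$ is the regular case treated in \cite{BJ,BHK}. By the next corollary, an infinite line is needed for the failure of signed elimination, too.

\begin{cor}
In every minor of a finitary oriented matroid with no infinite line minor, both the signed circuits and the signed cocircuits have the infinite elimination property (CE) of \cite[Definition~4.1]{BHK}, and every covector is a union of signed cocircuits.
\end{cor}
\begin{proof}
Combine Theorem~\ref{thm:main} with \cite[Corollary~5.22]{BHK} and Proposition~\ref{prop:FP}.
\end{proof}

We also obtain a Farkas Lemma for infinite systems of linear inequalities that involves no topological closure.

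\begin{cor}
Let $(v_f\mid f\in E)$ span a vector space $V$ over an ordered field $\mathbb K$, and suppose that its matroid has no infinite line minor. For each $e\in E$, exactly one of the following holds.
\begin{enumerate}
\item $v_e$ is a finite non-negative combination of the $v_f$ with $f\ne e$.
\item Some linear map $\varphi\colon V\to\mathbb K$, whose kernel is spanned by some of the $v_f$, satisfies $\varphi(v_e)<0\le\varphi(v_f)$ for all $f\ne e$.
\end{enumerate}
\end{cor}
\begin{proof}
Sign the circuits by the minimal linear dependencies, and the cocircuits by the linear maps vanishing on their complements. Reorient $e$ and apply Theorem~\ref{thm:main}.
\end{proof}

\section{Classes of Oriented Matroids: Overview}\label{sec:overview}
The table shows how the earlier classes sit inside the class defined in Section~\ref{sec:axioms}.

\begin{center}
\begin{tabular}{lll}
\toprule
\textbf{Class} & \textbf{Included by} & \textbf{FP-oriented}\\
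\midrule
Finite oriented & Proposition~\ref{prop:finitary} & always\\
Finitary orthogonally oriented & Proposition~\ref{prop:finitary} & iff no $U_{2,\NN}$-minor\\
Cofinitary orthogonally oriented & Proposition~\ref{prop:finitary} & iff no $U_{2,\NN}^*$-minor\\
FP-oriented & Proposition~\ref{prop:FP} & by definition\\
\bottomrule
\end{tabular}
\end{center}

The last row contains the algebraic cycle matroids \cite[Section~5.4]{BHK}, which may be neither finitary nor cofinitary. Outside these rows, our results leave the following undecided.

\begin{qstn}
Does every orthogonally oriented matroid underlie an oriented matroid, and can it underlie two different ones? Can an orthogonally oriented matroid with neither $U_{2,\NN}$ nor $U_{2,\NN}^*$ as a minor fail to be FP-oriented?
\end{qstn}

\end{document}
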